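\documentclass[twocolumn,floatfix,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Compaction of a magnetized powder: a sharp logarithmic law for disordered chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lumay, Dorbolo and Vandewalle found that the compaction time of a magnetized powder grows as the square root of the Bond number $Bo$, while its packing fraction varies as $1/Bo$. They explained both laws by a scaling argument on random-walk chains. We solve the three-dimensional packing problem behind this argument, up to constant factors and without any mean-field or cell approximation. For stiff chains of $N\sim Bo$ beads, we prove that the largest packing fraction reachable in $n$ taps is of order $\min\{1,[1+\ln(1+n/\tau)]/N\}$, with $\tau\propto\sqrt N$. The upper bound holds for every tapping protocol that obeys three kinematic rules, and an explicit protocol attains it. One formula thus gives both exponents and the logarithmic dependence on the number of taps, which was previously only fitted. For flexible chains the fastest compaction also takes a time of order $\sqrt N$, but it removes the factor $1/N$. The results extend to mixtures with glass beads.
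\end{abstract}

\maketitle

\section{Introduction}

Tapping is a standard test of powders, and its outcome depends strongly on cohesion. The packing fraction $\eta$ after $n$ taps is often described by the empirical law \cite{Knight}
\begin{equation}
\label{eq:log}
\eta(n)=\eta_\infty-\frac{\Delta\eta}{1+B\ln(1+n/\tau)} .
\end{equation}
For cohesionless grains, this form is usually explained by free-volume arguments \cite{BenNaim,Boutreux}.

Lumay, Dorbolo and Vandewalle \cite{LDV} tuned the cohesion of metallic beads with a vertical magnetic field. They fitted their curves with Eq.~(\ref{eq:log}) and found $\tau-\tau_0\propto\sqrt{Bo}$, together with a term in $1/(1+Bo)$ in $\eta_\infty$. Here $Bo$ is the ratio of the magnetic contact force $F_c$ to the weight of a grain. In their model the beads form chains of length $\chi_\parallel\sim Bo$, shaped like random walks of width $\chi_\perp\sim\sqrt{Bo}$. Giving each chain its own cell of volume $\chi_\parallel\chi_\perp^2$ yields $\eta\sim1/Bo$. The time $\tau$ is identified with the time needed to straighten a chain, which is taken proportional to $\chi_\perp$.

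This argument leaves three questions open. The cells are almost empty, so why can they not interpenetrate? How can the factor $1/Bo$ survive if the chains straighten? And where does the logarithm come from?

Later models of cohesive compaction use a kinetic equation with an energy barrier \cite{Fiscina}, or stochastic rules for clusters \cite{Nicolas}. Packings of slender objects have been studied with the random contact model \cite{Philipse}, and in experiments on bead chains and staples \cite{Zou,Gravish}. Self-locking of rods and curved filaments has been investigated recently \cite{Jung,Greenvall}. We know of no earlier proof of a compaction law for randomly shaped chains.

The idea of this study is that two stiff random chains which come close together may be hooked so that they cannot be separated. Such a pair cannot be assembled either. A dense packing must avoid all these hooks, which requires neighbors of suitable shape, and suitable neighbors are exponentially rare. Three ingredients are borrowed. Open rigid chains are known to be able to interlock \cite{Demaine}. Charging a fixed cost for each close encounter goes back to Helfrich \cite{Helfrich}. Finally, about $e^{k}$ template curves approximate a Brownian path to a precision of order $k^{-1/2}$ \cite{Dereich}. We prove the discrete version that we need, using the adaptive partitions of Birman and Solomyak \cite{Birman}.

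In this paper, we first make the chain model precise. We then determine its optimal compaction curve, for pure metallic grains and afterward for mixtures. The results are theorems about this model. They are scaling laws for long chains, and we report no new measurements.

\section{Theoretical setup}

Lengths are measured in grain diameters $d$, and the time $t$ in taps. A horizontal position is written as a complex number. The letters $c$ and $C$ denote positive constants that depend only on the angle $\beta$ below and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$.

\emph{Chains.} A chain has $N$ touching beads. As in Ref.~\cite{LDV}, the relation $N\asymp1+Bo$ is an input. It is natural: with nearest-neighbor dipoles, a bond of tilt $\beta$ carrying $j$ beads has energy $F_cd\,[(j/Bo)\cos\beta-\frac12\cos^2\beta]$, so it is stable upright for $j<Bo$.

Two dipoles attract when their bond is tilted by less than $\beta_m=\arctan\sqrt2\simeq55^\circ$. We fix $0<\beta<\beta_m$ and put $b=\cos\beta>1/2$. Relative to the lowest bead, bead $j$ is initially at $(S_j,jb)$, where
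\begin{equation}
S_j=\sin\beta\sum_{r=1}^{j}e^{\ii\theta_r},\qquad 0\le j<N,
\end{equation}
and the azimuths $\theta_r$ are independent and uniform. The polygon joining the bead centers is called the backbone.

\emph{Initial state.} We start from the cell picture of Ref.~\cite{LDV}. The container is divided into $L\times L$ columns and $J$ layers of cells, each of height $N$ and width $W=20\sqrt N$. Each of the $M=L^2J$ cells holds one chain, whose lowest bead rests at the center of the cell floor.

The shapes are independent and are conditioned on $\max_j|S_j|\le2\sqrt N$. By Kolmogorov's inequality this condition has probability at least $3/4$. If the highest bead reaches the height $h$, the packing fraction is
\begin{equation}
\eta=\eta_0\frac{h_0}{h},\qquad h_0=JN,\qquad \eta_0=\frac{\pi}{2400N}.
\end{equation}

\emph{Taps.} Let $(x_i(t),z_i(t))$ be the position of the lowest bead of chain $i$. A \emph{history} is any continuous motion for $0\le t\le n$ that obeys three rules.
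\begin{enumerate}
\item[(R1)] Beads stay in the container and do not overlap. Bonds stay in contact and point upward, within $\beta_m$ of the vertical.
\item[(R2)] Once the vertical translation $z_i(t)$ is subtracted, each bead of chain $i$ moves at speed at most $\delta$. The step $\delta\le1$ is set by the taps and does not depend on $Bo$. Vertical settling may be arbitrarily fast.
\item[(R3)] Vertical mixing is limited. If chain $i'$ starts above chain $i$ in the same column, then $z_{i'}(t)\ge z_i(t)-N-\delta t$.
\end{enumerate}
No force law, friction law or noise is specified. A history may even be chosen with knowledge of all the shapes.

A history has \emph{deformation at most $w$} if there are continuous angles $\psi_i(t)$, with $\psi_i(0)=0$, such that bead $j$ of chain $i$ always lies within $w$ of
\begin{equation}
\label{eq:undeformed}
\big(x_i(t)+e^{\ii\psi_i(t)}S_j,\ z_i(t)+jb\big).
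\end{equation}
It is \emph{rigid} if $w=0$. Rigid chains can translate and turn about the field, and their axis stays along it. By (R2), every history has deformation at most $2\delta n$.

We define
\begin{equation}
\tau=\frac{\sqrt N}{\delta},\qquad \Lambda=1+\ln\Big(1+\frac n\tau\Big).
\end{equation}

\section{The pure case: chains of metallic grains}

\subsection{Results}

\noindent\textbf{Theorem 1 (stiff chains).} \emph{Let $N\ge1$ and $n\ge0$.}

\emph{(a) With probability at least $1-e^{-M}$, every history with deformation $w\le c\sqrt{N/\Lambda}$ satisfies $\eta(n)\le C\min(1,\Lambda/N)$.}

\emph{(b) If $L\ge n/\tau$, then with probability tending to one as $J\to\infty$, some rigid history satisfies $\eta(n)\ge c\min(1,\Lambda/N)$.}

\medskip
In a large container, the best packing fraction that stiff chains can reach is therefore
\begin{equation}
\label{eq:main}
\boxed{\ \eta^*(n)\asymp\frac{1+\ln(1+n/\tau)}{1+Bo+\ln(1+n/\tau)}\ }
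\end{equation}
with $\tau\asymp\sqrt{1+Bo}/\delta$. The right-hand side is Eq.~(\ref{eq:log}) with $\eta_\infty=1$, $\Delta\eta=Bo/(1+Bo)$ and $B=1/(1+Bo)$. In terms of the pile height, the same result reads
\begin{equation}
\label{eq:height}
\frac{h^*(n)}{h_0}\asymp\frac1N+\frac1{1+\ln(1+n/\tau)} .
\end{equation}
These relations hold up to constant factors, so they do not describe the final approach to saturation.

The law $\eta\sim1/Bo$ is recovered at every fixed value of $n/\tau$. It is the amplitude of the compaction curve rather than its limit. For $C\le K\le cN$, multiplying the packing fraction by $K$ takes at best between $\tau e^{cK}$ and $\tau e^{CK}$ taps.

\medskip
\noindent\textbf{Theorem 2 (flexible chains).} \emph{If $n\le c\tau$, then with probability at least $1-e^{-M}$ every history, however deformed, satisfies $\eta(n)\le C/N$. If $n\ge11\tau$ and $J\ge N$, some history satisfies $\eta(n)\ge c$.}

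\medskip
The fastest compaction time is thus proportional to $\chi_\perp$, as proposed in Ref.~\cite{LDV}, and no rearrangement of the chains can shorten it. However, once the chains straighten, they can reach a packing fraction independent of $Bo$. Theorem 1 shows that straightening is not needed for $\tau\propto\sqrt{Bo}$, and that stiff chains give both laws at once.

\subsection{Derivation}

\subsubsection{Rounding the final state}

Let $\ell$ be a multiple of 32 with $100\le\ell\le N/20$, and put $\epsilon=\sqrt\ell$. Consider a history with $w\le\epsilon/3$. We round its final state in three ways:
\begin{itemize}
\item $x_i(n)$ to the nearest point $\hat x_i$ of the square grid of spacing $\epsilon/2$ through $x_i(0)$;
\item $\psi_i(n)$ to the nearest $\hat\psi_i$ among $\lceil20\sqrt N/\epsilon\rceil$ equally spaced angles;
\item $z_i(n)$ down to a multiple $\hat z_i$ of $\ell b/32$.
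\end{itemize}
The list of these values is a \emph{placement}. The \emph{ghost} of chain $i$ is the polygon through the points $(\hat x_i+e^{\ii\hat\psi_i}S_j,\hat z_i+jb)$. Its vertices lie at heights that are multiples of $b$.

Let $G_i(t)$ be the translation and rotation about the vertical that carries the ghost onto the undeformed chain (\ref{eq:undeformed}). We use two facts.

(F1) The map $G_i(n)$ raises points by at most $\ell b/32$. It shifts any point within horizontal distance $3\sqrt N$ of $\hat x_i$ by at most $\epsilon$ horizontally.

(F2) By (R1), the true backbone is a graph over the height. Except within $w$ of the top end, it lies at each height within horizontal distance $\epsilon$ of the image of the ghost under $G_i(t)$. Indeed, a deformation contributes $w$ horizontally, and its vertical part contributes at most $w\tan\beta\le\sqrt2\,w$.

Two backbones never meet, because two intersecting unit segments have endpoints at a distance less than one.

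\subsubsection{Two chains that cannot be separated}

Cut space into horizontal slabs of thickness $\ell b$, starting from the floor. In this subsection the horizontal unit is $\epsilon$. The vertical unit is $\ell b/8$, so that a given slab is $-4\le s\le4$.

We use two fixed curves. The \emph{wire} is
\begin{equation}
\gamma(s)=60\max(|s|-2,0).
\end{equation}
The \emph{holder} $\alpha(s)$ is a continuous complex function with $\alpha(-4)=120$ and $\alpha(0)=0$. During each of the two intervals $I_\pm=[\pm1-\frac1{60},\pm1+\frac1{60}]$, it runs along the four strokes
\begin{equation}
\ii^\nu(10+\ii y),\qquad y\text{ from }-30\text{ to }30,
\end{equation}
with $\nu=0,1,2,3$. Seen from above, the strokes form a sign \# around the origin. The holder therefore acts as two rings, and the wire passes through both and is bent above and below them.

Suppose that two ghosts $\hat X_1(s)$ and $\hat X_2(s)$ cross the whole slab. Put $y_i=\hat X_i(-4)-120$. We say that they \emph{match} if $|y_1-y_2|\le\sqrt2$ and, throughout the slab,
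\begin{equation}
\label{eq:match}
|\hat X_1-y_1-\alpha|<1,\qquad |\hat X_2-y_2-\gamma|<1 .
\end{equation}

\noindent\textbf{Lemma.} \emph{No history with $w\le\epsilon/3$ has two matching ghosts.}

\medskip
\emph{Proof.} Suppose that ghosts 1 and 2 match. Apply $G_1(t)^{-1}$ to both chains and take $y_1$ as the horizontal origin. Since $\ell\ge100$, the deformation is less than half a vertical unit. By (F2), the true backbones $X(s,t)$ and $Y(s,t)$ satisfy
\begin{align}
|X-\alpha(s)|&\le2 &&(|s|\le\tfrac72),\nonumber\\
|Y-u-e^{\ii\omega}\gamma(s-v)|&\le2 &&(|s-v|\le\tfrac72).
\end{align}
Here the relative shifts $u(t)$, $v(t)$ and the relative angle $\omega(t)$ are continuous. Since $\alpha(0)=\gamma(0)=0$, each $y_i$ is within one unit of its ghost. Hence (F1) applies to $y_i$ and gives $|u(n)|\le2+\sqrt2<4$ and $|v(n)|\le\frac14$.

The positions of the wire in the two rings are
\begin{equation}
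\xi_\pm(t)=u+e^{\ii\omega}\gamma(\pm1-v).
\end{equation}
At the final time, $|\xi_\pm|<4$. While $|v|\le2$, the difference $D=X-Y$ obeys
\begin{equation}
\label{eq:D}
|D(s,t)-\alpha(s)+\xi_\pm(t)|\le5\qquad(s\in I_\pm),
\end{equation}
because $\gamma$ has slope at most 60. Moreover, $D$ never vanishes.

Let $Q$ be the square $|\mathrm{Re}\,\xi|,|\mathrm{Im}\,\xi|\le20$. Going backward from $t=n$, suppose that there is a first time $t_1$ at which $|v|=2$ or one of $\xi_\pm$ reaches the boundary of $Q$.

If $|v(t_1)|=2$, then $|\xi_+-\xi_-|=\gamma(3)-\gamma(1)=60$. This exceeds the diameter $40\sqrt2$ of $Q$, which is impossible.

Otherwise, by the fourfold symmetry of the strokes, we may assume that $\mathrm{Re}\,\xi_\pm(t_1)=20$ for one of the rings. Follow $D$ along the stroke $\nu=0$ of that ring, and let $\Theta(t)$ be the total change of $\arg D$. It is continuous on $[t_1,n]$. By Eq.~(\ref{eq:D}), $\mathrm{Im}\,D\le-5$ at the start of the stroke and $\mathrm{Im}\,D\ge5$ at its end. Hence $\Theta$ never vanishes. At time $n$ the whole stroke has $\mathrm{Re}\,D\ge1$, so $\Theta>0$. At time $t_1$ it has $\mathrm{Re}\,D\le-5$, so $\Theta<0$. This is a contradiction.

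Therefore $t_1$ does not exist, and at $t=0$ we still have $|v|<2$ and $\xi_\pm\in Q$. Equation (\ref{eq:D}) then gives $|D|<70$ on a stroke. In the original units, the two backbones start within $70\epsilon<16\sqrt N$ of each other at a common height. But chains in different layers have no common height, and backbones in the same layer start at least $W-4\sqrt N=16\sqrt N$ apart. $\square$

\medskip
Matches are not rare. By Donsker's theorem, a walk of $\ell$ steps divided by $\sqrt\ell$ converges in law, in the uniform norm, to a planar Brownian motion. By the support theorem, Brownian motion stays within any given distance of any continuous curve with the same starting point with positive probability \cite{Prob}. Hence there are constants $p>0$ and $\ell_0\ge100$ with the following property. For $\ell\ge\ell_0$, two independent unconditioned walks satisfy Eq.~(\ref{eq:match}) with probability at least $p$.

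\subsubsection{No protocol is faster: Theorem 1(a)}

With mixtures in mind, we use only a prescribed family of at least $M/8$ chains, chosen independently of the shapes.

Put $k=\kappa\Lambda$, where $\kappa\ge20$ is a constant to be fixed. If $N/k<2\ell_0$, the trivial bound $\eta\le1$ proves the claim. Otherwise take $\ell=32\lfloor N/32k\rfloor$, so that $N/2k\le\ell\le N/k$. The hypothesis on $w$ gives $w\le\epsilon/3$ if $c\le1/(3\sqrt{2\kappa})$. Call a history \emph{fast} if it ends with
\begin{equation}
h\le10^{-6}h_0/k .
\end{equation}
It suffices to show that a fast history exists with probability at most $e^{-M}$.

\emph{Close encounters.} Tile the horizontal plane with squares of side $\epsilon$. In each slab, group the ghosts that cross it completely by the square in which they enter. Within each group, form disjoint pairs in the order of the labels. At most one ghost per group is left over.

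The ghosts of a fast history lie between the heights $0$ and $h+w\le2h$, and within $2\epsilon$ of the container. The number of groups is thus at most
\begin{equation}
\frac{4h}{\ell}\Big(\frac{2LW}{\epsilon}\Big)^2\le25600\,\frac h{h_0}\,k^2M\le\frac{kM}{32}.
\end{equation}
Each ghost crosses at least $(N-1)/\ell-2\ge k/2$ slabs, which makes at least $kM/16$ crossings in total. There are therefore at least $kM/64$ pairs. By the Lemma, none of them matches.

\emph{Probability for one placement.} Fix a placement, and drop the conditioning on the shapes. The ghosts are then independent isotropic walks. Reveal their steps slab by slab, from the floor upward. The pairs in a slab are determined by the steps below it. Given those steps, the pairs match independently, each with probability at least $p$.

The probability that there are at least $kM/64$ pairs and no match is thus at most $e^{-pkM/64}$. Restoring the conditioning multiplies this bound by at most $(4/3)^M$.

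\emph{Number of placements.} We have $\sqrt N/\epsilon\le\sqrt{2k}$. By (R2), each $\hat x_i$ takes at most $Ck(1+n/\tau)^2$ values. Each $\hat\psi_i$ takes at most $C\sqrt k$ values.

For the heights, list the chains of one column in their initial order, and consider the running maximum of $\hat z_i$. It is a nondecreasing sequence of length at most $J$, with at most $V\le CkJ$ possible values. There are at most
\begin{equation}
\binom{J+V}{J}\le\big[e(1+V/J)\big]^J\le(Ck)^J
\end{equation}
such sequences. By (R3), $\hat z_i$ lies at most $N+\delta n+\ell b/32$ below the running maximum. This leaves at most $Ck(1+n/\tau)$ values for each chain.

All fast histories therefore have their placements in a fixed set of size at most $(Ck^4e^{3\Lambda})^M$, where $C$ does not depend on $\kappa$. A fast history exists with probability at most
\begin{equation}
\Big[Ck^4\exp\Big(\frac{3k}{\kappa}-\frac{pk}{64}\Big)\Big]^M .
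\end{equation}
Since $k\ge\kappa$, this is less than $e^{-M}$ when $\kappa$ is large enough. Outside this event, $\eta\le10^6k\eta_0\le C\Lambda/N$. $\square$

\subsubsection{Sorting attains the bound: Theorem 1(b)}

Let $k$ be a power of two with $256\le k\le N$. Let $N'$ be the power of two in $[N,2N)$, and now put $\ell=N'/k$ and $\epsilon=\sqrt\ell\ge1$. Extend each walk to $j\le N'$ by keeping it constant after its last bead.

\emph{Classes of shapes.} Divide $[0,N']$ into $k$ intervals of length $\ell$. Call an interval \emph{rough} if, somewhere in it, $S_j$ is more than $\epsilon$ away from its value at the left end. Halve each rough interval, and repeat until none is left. Intervals of length one are never rough.

For an unconditioned walk, Hoeffding's maximal inequality \cite{Hoeffding} shows that an interval of length $\ell/2^r$ is rough with probability at most $4\exp(-2^r/4)$. Count the rough dyadic subintervals of each of the $k$ starting intervals. These $k$ counts are independent. By Minkowski's inequality, each has root mean square at most
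\begin{equation}
C_1=\sum_{r\ge0}2^{r+1}\exp(-2^r/8)<\infty .
\end{equation}
By Chebyshev's inequality, the number of cuts exceeds $2C_1k$ with probability at most $1/k$. We call such shapes \emph{irregular}. After conditioning, their probability is at most $2/k$.

The \emph{class} of any other shape records its cuts, together with the point of the grid $\epsilon\mathbb Z^2$ nearest to $S_j$ at the left end of each final interval. The cuts are described by at most $(1+4C_1)k$ binary choices. Each recorded point has at most 25 possible positions, given the previous one. Hence there are at most $e^{C_2k}$ classes, for a constant $C_2$.

Two shapes of the same class satisfy $|S_j-S'_j|<4\epsilon$ for all $j$. Put two such chains at the same height, with their lowest beads at least $6\epsilon$ apart. They do not overlap. Indeed, since $2b>1$, only beads with $|j-j'|\le1$ could do so, and these are at least $2\epsilon-1\ge1$ apart horizontally.

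\emph{Bundles.} Put $q=\lfloor\sqrt N/6\epsilon\rfloor+1$, so that $q^2\ge k/72$. A \emph{bundle} consists of up to $q^2$ chains of one class. They stand on a $q\times q$ grid of spacing $6\epsilon$, with one corner on the axis of a cell. A bundle lies within $4\sqrt N$ of that axis. An irregular chain counts as a bundle by itself.

Put $\lambda=\lceil(ke^{C_2k})^{1/2}\rceil$ and assume $L\ge\lambda$. Divide the container into rectangular blocks with between $\lambda$ and $2\lambda$ columns per side. In a block of $P$ columns, gather the layers into groups of $g=k/256$ consecutive layers.

The chains of one layer of the block can be shared among $72P/k+e^{C_2k}\le73P/k$ bundles, apart from the irregular ones. Call a group \emph{good} if it has at most $P/2$ irregular chains. A good group needs fewer than $P$ bundles in all. The number of irregular chains in a group has mean and variance at most $P/128$. A group thus fails to be good with probability at most $1/8P\le1/g$, independently of the other groups.

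\emph{Motion.} Each good group is treated as follows, moving one object at a time.

First, each bundle is assembled in the cell of one of its members. The other members travel within their own layer, along the lines that separate the cells of the block. These lines are $10\sqrt N$ from every cell axis, so no collision occurs. In the host cell the grid is filled row by row, and each newcomer enters its row from the empty side. It therefore stays at least $6\epsilon$ from its classmates.

Second, as long as some column holds two bundles of the group, one of them is moved within its layer to a column that holds none. Such a column exists because there are fewer than $P$ bundles.

These steps require at most $(g+1)P$ moves, each of length at most $C\lambda\sqrt N$. All groups are treated simultaneously.

Finally, during one tap, everything settles vertically at constant speeds. Each good group collapses into a single layer. The other groups, and the fewer than $g$ layers left at the top, keep their thickness. Objects in the same column keep their order and stay at least one layer apart. Rules (R1)--(R3) are satisfied.

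The whole history lasts at most $Ck\lambda^3\tau+1\le e^{C_3k}\tau$ taps, where the constant $C_3$ is also chosen so that $\lambda\le e^{C_3k}$. On average, a group ends with at most two layers. By the law of large numbers, $h\le3h_0/g$ with probability tending to one as $J\to\infty$. This gives $\eta\ge ck/N$.

It remains to choose $k$. Take the largest power of two not exceeding $\min[N,\ln(n/\tau)/C_3]$. Then the history fits within $n$ taps, $L\ge n/\tau\ge\lambda$, and $k\ge c\min(N,\Lambda)$. If there is no such $k\ge256$, then $\min(N,\Lambda)$ is bounded and the initial state already satisfies the claim. $\square$

\subsubsection{Straightening: Theorem 2}

For $n\le c\tau$ we have $\Lambda<2$ and $w\le2\delta n\le2c\sqrt N$. If $c$ is small, Theorem 1(a) applies to every history. This proves the first statement.

For the second, let $\vartheta$ increase from $0$ to $\pi/2$, and keep all heights fixed. Place each even bead at $S_{2r}\cos\vartheta$. Place each odd bead at the midpoint of its two neighbors, shifted perpendicularly to $\Delta_r=S_{2r}-S_{2r-2}$, on its original side, by
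\begin{equation}
\big(\sin^2\beta-\tfrac14|\Delta_r|^2\cos^2\vartheta\big)^{1/2}.
\end{equation}
A last unpaired bead is carried along with its neighbor. Every bond keeps its length and its tilt. The shift has derivative at most one, so each bead moves by at most $3\sqrt N$ per unit of $\vartheta$. After $5\tau$ taps, every chain lies within $3/2$ of its cell axis.

Now put $g=\lfloor\sqrt N\rfloor^2\ge N/4$. In each column, send $g$ consecutive chains to the $g$ distinct sites of a square grid of spacing 3 with one corner on the axis. This takes at most $5\tau$ taps. One more tap collapses each group of $g$ layers into one. Then $h\le N\lceil J/g\rceil\le8h_0/N$, and so $\eta\ge c$. $\square$

\medskip
In summary, a density of $k$ chains per cell costs of order $k$ close encounters per chain. In $n$ taps, a chain gains a freedom of order $\ln(1+n/\tau)$ in the choice of its neighbors. The balance between these two quantities gives Eq.~(\ref{eq:main}).

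\section{Mixture cases}

\subsection{Results}

Let each bead be metallic with probability $\phi$. A chain grown from a metallic bead stops at the first glass bead, or when it has $N$ beads. Its mean length is
\begin{equation}
\sum_{j=0}^{N-1}\phi^j\asymp\Big(\frac1N+1-\phi\Big)^{-1}.
\end{equation}
Let $N_\phi$ be the integer part of this mean. As in Ref.~\cite{LDV}, we let the typical chain length set the size of the cells. Each cell now holds a string of $N_\phi$ beads, whose materials are drawn independently of each other and of the shapes.

The strings may fall apart at their glass beads. We impose the rules and the bound on the deformation only on the entirely metallic strings. All other beads may move in any way inside the container, provided that they do not overlap.

\medskip
\noindent\textbf{Theorem 3 (mixtures).} \emph{Theorems 1 and 2 hold with $N$ replaced by $N_\phi$, and with $e^{-M}$ replaced by $2e^{-M/32}$. The constants do not depend on $\phi$.}

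\medskip
For stiff chains, this gives
\begin{align}
\tau&\asymp\frac1\delta\Big(\frac1{1+Bo}+1-\phi\Big)^{-1/2},\\
\eta^*(n)&\asymp\min\Big\{1,\ \Lambda\Big(\frac1{1+Bo}+1-\phi\Big)\Big\}.
\end{align}
The time increases with $\phi$, which is the trend measured in Ref.~\cite{LDV}. The formula of that work keeps $\tau-\tau_0\propto\sqrt{Bo}$ at every $\phi$. Here the growth stops when $Bo$ exceeds $1/(1-\phi)$, since glass beads then limit the chain length. The reported data follow $\sqrt{Bo}$ up to $Bo=5.8$, so stronger fields would be needed to test this saturation.

\subsection{Derivation}

If $N_\phi=1$, the upper bounds follow from $\eta\le1$. Otherwise $N_\phi(1-\phi)\le1$ shows that a string is entirely metallic with probability
\begin{equation}
\phi^{N_\phi}\ge(1-1/N_\phi)^{N_\phi}\ge1/4 .
\end{equation}
By Hoeffding's inequality, there are at least $M/8$ such strings with probability at least $1-e^{-M/32}$. They are selected independently of the shapes. The proof of Theorem 1(a) used only such a family, so the upper bounds follow. The sorting and straightening histories keep every string whole and remain allowed. This gives the lower bounds. $\square$

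\section{Conclusions}

We have determined the optimal compaction curve of field-aligned random chains, up to constant factors. For stiff chains, the amplitude $1/Bo$, the time $\sqrt{Bo}$ and the logarithm of the number of taps all follow from excluded volume. The cells of Ref.~\cite{LDV} resist interpenetration because the chains would have to pass through interlocked positions. Flexible chains have the same time scale but can lose the factor $1/Bo$. Mixtures obey the same laws with a shorter chain length.

The scope of these results is limited in three ways. The chain length and the initial cells are taken from the earlier model. The upper bound applies to any tapping that obeys the rules, but we have not shown that a particular tapping device attains it. Finally, the constants are far from optimal. The theorems therefore give no numerical prediction at the small Bond numbers of the experiment, and they do not explain its fitted offset $\eta_{\infty,Bo=\infty}=0.388$.

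A direct test would be to tap long, field-aligned chains with glued bonds. Within the model, their packing fraction cannot grow faster than $[1+\ln(1+n\delta/\sqrt N)]/N$, whatever the protocol.

\end{document}
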